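# Optimal frequency regulation with general convex costs, generation limits and turbine-governor dynamics of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a distributed Load Frequency Control scheme for a nonlinear structure-preserving network. Each generator measures only its own frequency and exchanges one price with its neighbours. The costs are strictly convex but may be heterogeneous, nonsmooth and subject to hard limits. The turbine-governors are arbitrary stable linear systems with arbitrary droop, and the communication may have time-varying delays. The admissible gains are explicit and independent of the transmission network, the loads and the costs. We prove that the optimal steady state is locally asymptotically stable, and globally so for linear power flows. The design rests on a dissipation inequality between the rate of change of the set-points and the frequency, which lets the controllers descend a nonconvex measure of suboptimality.

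## I. Introduction

Optimal Load Frequency Control (OLFC) must restore the nominal frequency after an unknown change in demand and allocate the required generation at least cost. Distributed solutions come in two families. Primal-dual controllers accept general convex costs, constraints and delays [2]–[5], but they need the demand, or must reconstruct it from power flows or network data. Consensus-based controllers [6]–[8] need no such information. Their passivity-based analysis, however, requires costs that are quadratic or equal up to scaling [9].

Trip and De Persis [1] brought second-order turbine-governor dynamics into the consensus-based analysis. They prove local convergence for quadratic costs without limits, using measurements of the turbine state and a restriction on droop, damping and time constants. They leave open general convex costs, generator and transmission constraints, imperfect communication, and the relaxation of that restriction.

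Three later results are closest to ours.

- Kasis, Monshizadeh and Lestas [10] allow linear turbine-governors of any order under a local matrix inequality. Their costs are quadratic and unconstrained, and the generation is measured.
- Simpson-Porco [11] allows differentiable, strongly convex costs with barriers, for general exponentially stable plants and directed graphs. The whole controller must be slower than an unspecified threshold that depends on the entire system.
- Alghamdi, Schiffer and Fridman [12], extending [13], allow time-varying delays with second-order turbine-governors. Their costs are quadratic and their conditions involve global network data.

*Main contributions.* We give a new controller for which the conclusion of [1, Theorem 1] holds for all strictly convex costs of superlinear growth, with generation limits, for every stable linear turbine-governor and every droop, and under bounded time-varying delays. It measures only frequency. Each generator checks two inequalities in its own data and one common constant, and no time-scale separation between network and consensus is imposed. Convergence is global for linear flows, and exponential under mild extra regularity. To our knowledge this is the first consensus-based scheme with network-independent guarantees for general heterogeneous costs or hard limits. It settles the problem left open in [1] for costs and generator constraints. Transmission constraints are not treated, nor are the directed graphs and general plants of [11].

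Several ingredients are classical. Storage functions built from time derivatives go back to Krasovskii and to Brayton and Moser [14]. Popov-type multipliers have been applied to power networks in [15], [16]. Our gain condition is a network counterpart of the bound for integral control in [17]. The Fenchel–Young gap serves as a merit function in [18], and our delay functional is of the standard type used in [13]. The new steps are the network-independent inequality of Lemmas 3 and 5 and the controller it makes possible.

Section II gives the model and Section III the optimal steady state. Section IV derives the dissipation property. Section V contains the controllers and the main theorem. Section VI gives examples and Section VII concludes.

## II. Power network model

We use the lossless structure-preserving model of [19], as in [1]. The network is a connected graph with generator buses $\mathcal V_g\ni1$, load buses $\mathcal V_l$ (possibly none) and incidence matrix $\mathcal B$. With angle differences $\eta\in\operatorname{Im}\mathcal B^T$ and frequency deviations $\omega$,

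$$
\begin{aligned}
\dot\eta&=\mathcal B^T\omega, \qquad p=\mathcal B\Gamma f(\eta)+P_l,\\
M_i\dot\omega_i&=-D_i\omega_i+P_{mi}-p_i, && i\in\mathcal V_g,\\
0&=-D_i\omega_i-p_i, && i\in\mathcal V_l .
\end{aligned}\tag{1}
$$

Here $M_i,D_i>0$, $\Gamma=\operatorname{diag}(\gamma_k)>0$, and $P_{mi}$ is the mechanical power. The unknown constant demand $P_l$ may sit at any bus. Its total is $P_{\rm tot}=\mathbf 1^TP_l=\mathbf 1^Tp$. The map $f$ acts entrywise and is either $f=\sin$ (*nonlinear flows*) or the identity (*linear flows*).

A subscript $g$ restricts a vector to $\mathcal V_g$. The letters $c$ and $\varepsilon$ denote positive constants that may change between occurrences.

## III. Steady state and optimality

The dispatch problem is

$$
\min_{P_m}\ C(P_m)=\sum_{i\in\mathcal V_g}C_i(P_{mi})\quad\text{s.t.}\quad \mathbf 1^TP_m=P_{\rm tot}.\tag{2}
$$

Generation limits are expressed by setting $C_i=+\infty$ outside the admissible interval. Let $\mathcal P=\sum_i\operatorname{dom}C_i$ be the range of total generation.

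**Assumption 1 (Costs).** Each $C_i:\mathbb R\to\mathbb R\cup\{+\infty\}$ is proper, lower semicontinuous and strictly convex on its domain, and $C_i(q)/|q|\to\infty$ as $|q|\to\infty$. Moreover $P_{\rm tot}\in\operatorname{int}\mathcal P$.

The growth condition is automatic for bounded domains and for strongly convex costs. We use the following standard facts [20]. The function $C_i$ is continuous relative to its domain. Its conjugate $C_i^*$ is finite and continuously differentiable. The supply function $\varphi_i=(C_i^*)'$ is nondecreasing and tends to the endpoints of $\operatorname{dom}C_i$ at $\pm\infty$. Finally, $C_i(q)+C_i^*(\mu)-\mu q\ge0$, and

$$
C_i(q)+C_i^*(\mu)=\mu q\iff\mu\in\partial C_i(q)\iff q=\varphi_i(\mu).\tag{3}
$$

Write $\varphi(\lambda)=(\varphi_i(\lambda_i))_i$ and $S(\mu)=\sum_i\varphi_i(\mu)$. A *plateau value* of $S$ is a value taken on an interval of positive length. There are at most countably many.

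**Lemma 1 (Optimal generation).** The set $\Lambda=S^{-1}(P_{\rm tot})$ is a nonempty compact interval. For every $\mu\in\Lambda$, the unique solution of (2) is $\overline P_m^{opt}=\varphi(\mu\mathbf 1)$.

*Proof.* The function $S$ is continuous and nondecreasing, with limits $\inf\mathcal P<P_{\rm tot}<\sup\mathcal P$. For feasible $P_m$, (3) gives
$$C(P_m)\ge C(\varphi(\mu\mathbf 1))+\mu\mathbf 1^T(P_m-\varphi(\mu\mathbf 1))=C(\varphi(\mu\mathbf 1)).$$
Strict convexity gives uniqueness. ∎

Let $\overline p$ equal $\overline P_m^{opt}$ on $\mathcal V_g$ and zero on $\mathcal V_l$. The next assumption corresponds to Assumptions 1 and 2 of [1].

**Assumption 2 (Steady state angle differences).** There is $\overline\eta\in\operatorname{Im}\mathcal B^T$ with $\mathcal B\Gamma f(\overline\eta)+P_l=\overline p$. For nonlinear flows, $|\overline\eta_k|<\pi/2$ for all $k$.

For linear flows this always holds. For nonlinear flows we fix $\beta$ with $\max_k|\overline\eta_k|<\beta<\pi/2$.

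**Lemma 2 (Injections determine angles).** Let $\eta\in\operatorname{Im}\mathcal B^T$, with all $|\eta_k|\le\beta$ if $f=\sin$. Then $|\eta-\overline\eta|\le c|p-\overline p|$.

*Proof.* Write $\eta-\overline\eta=\mathcal B^T\delta$ with $|\delta|\le c|\eta-\overline\eta|$. Since $f'$ has a positive lower bound on the range considered,
$$\varepsilon|\eta-\overline\eta|^2\le(\eta-\overline\eta)^T\Gamma(f(\eta)-f(\overline\eta))=\delta^T(p-\overline p).\qquad∎$$

## IV. A dissipation property of the power network

Fix a constant $a>0$, common to all buses, and write $\alpha=\dot\omega$.

**Definition 1 (Secure states).** For nonlinear flows, a state is *secure* if

$$
|\eta_k|\le\beta,\qquad a|\dot\eta_k|\tan\beta\le1\qquad\text{for all lines }k.\tag{4}
$$

For linear flows every state is secure.

Define
$$
U=\sum_iU_i+\frac a2\sum_k\gamma_kf'(\eta_k)\dot\eta_k^2,\qquad
U_i=\begin{cases}\tfrac12D_i\omega_i^2+M_i\omega_i\alpha_i+\tfrac a2M_i\alpha_i^2,&i\in\mathcal V_g,\\[2pt] \tfrac12D_i\omega_i^2,&i\in\mathcal V_l.\end{cases}
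$$
This function does not refer to any steady state.

**Lemma 3 (Dissipation of the network).** Let $P_m$ be locally absolutely continuous. At almost every time at which the state is secure,

$$
\dot U\le\sum_{i\in\mathcal V_g}\Big[(M_i-aD_i)\alpha_i^2+(\omega_i+a\alpha_i)\dot P_{mi}\Big]-\varepsilon|\dot\eta|^2.\tag{5}
$$

*Proof.* Differentiating (1) gives $M_i\dot\alpha_i=-D_i\alpha_i+\dot P_{mi}-\dot p_i$ at generators and $D_i\alpha_i=-\dot p_i$ at loads. Hence

$$
\dot U_i=(M_i-aD_i)\alpha_i^2+(\omega_i+a\alpha_i)(\dot P_{mi}-\dot p_i),\qquad i\in\mathcal V_g,\tag{6}
$$

and $\dot U_i=-aD_i\alpha_i^2-(\omega_i+a\alpha_i)\dot p_i$ for $i\in\mathcal V_l$. Furthermore,
$$
(\omega+a\alpha)^T\dot p=\sum_k\gamma_kf'(\eta_k)\dot\eta_k(\dot\eta_k+a\ddot\eta_k).
$$
The terms in $\ddot\eta_k$ cancel against the derivative of the last sum in $U$. Line $k$ therefore contributes
$$
-\gamma_k\dot\eta_k^2\Big(f'(\eta_k)-\tfrac a2f''(\eta_k)\dot\eta_k\Big)
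$$
to $\dot U$. The bracket equals $1$ for linear flows. For $f=\sin$ it is at least $\frac12\cos\beta$ by (4). ∎

## V. Optimal turbine-governor control

### A. Turbine-governor dynamics of arbitrary order

Generator $i$ has droop gain $k_i=K_i^{-1}\ge0$, control input $\theta_i$, and dynamics

$$
P_{mi}=G_i(s)(\theta_i-k_i\omega_i).\tag{7}
$$

Here $G_i$ is any proper rational function with $G_i(0)=1$, realized with a Hurwitz state matrix. Zeros in the right half-plane are allowed. The two models of [1] are $1/(1+T_{mi}s)$ and $1/((1+T_{si}s)(1+T_{mi}s))$.

Given a set-point $u_i$, we apply

$$
\theta_i=u_i+k_i(\omega_i-z_i),\qquad T_i\dot z_i=-z_i+\omega_i,\tag{8}
$$

with $T_i\ge0$. For $T_i=0$ this is simply $\theta_i=u_i$. For $T_i>0$ it is a form of transient droop compensation [21], which leaves the permanent droop unchanged.

Then $P_{mi}=G_iu_i-F_i\omega_i$ with $F_i=k_iG_i/(1+T_is)$. Collecting the states of (7) and (8) in $x_i$,

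$$
\dot x_i=A_ix_i+B_i(u_i,\omega_i)^T,\qquad P_{mi}=E_ix_i+N_i(u_i,\omega_i)^T,\tag{9}
$$

where $A_i$ is Hurwitz and $N_i-E_iA_i^{-1}B_i=(1,-k_i)$. Put $v_i=\dot u_i$, $\xi_i=\dot x_i$ and $y_i=E_iA_i^{-1}\xi_i$. Then

$$
P_{mi}=u_i-k_i\omega_i+y_i.\tag{10}
$$

Summing (1) over all buses gives the balance

$$
\mathbf 1^Tu-P_{\rm tot}=\sum_iD_i\omega_i+\sum_{i\in\mathcal V_g}(k_i\omega_i+M_i\alpha_i-y_i).\tag{11}
$$

Define the stable rational functions $H_i=(G_i-1)/s$ and $J_i=(F_i-k_i)/s$, and let
$$
r_i(\nu)=a\big(D_i+\operatorname{Re}F_i(j\nu)\big)-M_i-\operatorname{Re}J_i(j\nu).
$$

**Assumption 3 (Choice of gains).** The design constants $a>0$, $T_i\ge0$ and $\tau_i>0$ satisfy, for all $i\in\mathcal V_g$,

$$
4\tau_i\,r_i(\nu)>|aG_i(j\nu)-H_i(j\nu)|^2\qquad\text{for all }\nu\in[0,\infty].\tag{12}
$$

This places no restriction on the plant, as the next lemma shows. Norms of transfer functions are $\mathcal H_\infty$ norms.

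**Lemma 4 (Admissible gains always exist).** Let $\sigma_i=\inf_\nu(D_i+\operatorname{Re}F_i(j\nu))$. If $T_i>k_i\|H_i\|/D_i$, then $\sigma_i>0$. Whenever $\sigma_i>0$, inequality (12) holds for
$$
a>a_i:=\frac{M_i+\|J_i\|}{\sigma_i},\qquad \tau_i>\frac{(a\|G_i\|+\|H_i\|)^2}{4\sigma_i(a-a_i)} .
$$

*Proof.* We have $F_i=k_i/(1+T_is)+k_isH_i/(1+T_is)$. On the imaginary axis the first term has nonnegative real part, and the second has modulus at most $k_i\|H_i\|/T_i$. The second claim follows from $r_i\ge\sigma_i(a-a_i)$. ∎

Each $a_i$ is computed locally. The only common quantity is an upper bound $a$ on these numbers, which can be prescribed or found by max-consensus.

**Lemma 5 (Storage function for the turbine-governor).** Let Assumption 3 hold. There is a symmetric matrix $\Pi_i$ such that $Z_i=\frac12k_i\omega_i^2-\omega_iy_i+\xi_i^T\Pi_i\xi_i$ satisfies

$$
\dot Z_i+(M_i-aD_i)\alpha_i^2+(\omega_i+a\alpha_i)\dot P_{mi}\le\omega_iv_i+\tau_iv_i^2-\varepsilon(\alpha_i^2+|\xi_i|^2+v_i^2).\tag{13}
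$$

Moreover, $U_i+Z_i$ is a positive definite quadratic form in $(\omega_i,\alpha_i,\xi_i)$.

*Proof.* Drop the index and let $w=(v,\alpha)^T$. Then $\dot\xi=A\xi+Bw$, $\dot P_m=E\xi+Nw$ and $\dot y=\dot P_m-v+k\alpha$. The left side of (13) therefore equals
$$\omega v+\tau v^2+Q(\xi,w)+2\xi^T\Pi(A\xi+Bw),$$
where
$$
Q(\xi,w)=(M-aD)\alpha^2+\alpha(a\dot P_m-y)-\tau v^2 .
$$

For complex $w$ and $\xi=(j\nu I-A)^{-1}Bw$, we have $\dot P_m=Gv-F\alpha$ and $y=Hv-J\alpha$. The Hermitian extension of $Q$ then takes the value
$$
-r(\nu)|\alpha|^2+\operatorname{Re}\big[\alpha^*(aG-H)v\big]-\tau|v|^2 .
$$
By (12), this is negative definite in $w$ for all $\nu\in\mathbb R\cup\{\infty\}$. The strict Kalman–Yakubovich–Popov lemma [22] states that, when $A$ has no imaginary eigenvalues, this is equivalent to the existence of a symmetric $\Pi$ for which $Q(\xi,w)+2\xi^T\Pi(A\xi+Bw)$ is negative definite. This proves (13).

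For positivity, we first show that $Y(s)=Ms+D+F(s)$ has no zero with $\operatorname{Re}s\ge0$. Write
$$
\frac{sY(s)}{1+as}=\frac Ma s+R(s),\qquad R(s)=\frac{s(D+F(s)-M/a)}{1+as}.
$$
The function $R$ is proper and stable, and $\operatorname{Re}R(j\nu)=\nu^2r(\nu)/(1+a^2\nu^2)$, where $r>0$ by (12). By the minimum principle, $\operatorname{Re}R\ge0$ in the right half-plane. Hence $sY/(1+as)$ has positive real part when $\operatorname{Re}s\ge0$ and $s\ne0$. Also $Y(0)=D+k>0$.

Now consider the linear system obtained by setting $v=0$ and $\dot p=0$:
$$
\dot\omega=\alpha,\qquad M\dot\alpha=-D\alpha+E\xi+N(0,\alpha)^T,\qquad\dot\xi=A\xi+B(0,\alpha)^T,
$$
with arbitrary initial $(\omega,\alpha,\xi)$. Its $(\alpha,\xi)$ part has characteristic polynomial $\det(sI-A)Y(s)/M$, which is Hurwitz. So $(\alpha,\xi)\to0$ exponentially and $\omega$ tends to a limit $\omega_\infty$. Integrating (6) and (13) along this system gives
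$$
(U_i+Z_i)\big|_{t=0}\ge\tfrac12(D+k)\omega_\infty^2+\varepsilon\int_0^\infty(\alpha^2+|\xi|^2)\,dt .
$$
The right side is positive unless the initial state is zero. ∎

Lemmas 3 and 5 show that the plant is dissipative with supply rate $\sum_i(\omega_i\dot u_i+\tau_i\dot u_i^2)$, whatever the network. A gradient descent in $u$, forced by $-\omega_g$, supplies exactly the opposite quantity. This holds whether or not the function being descended is convex.

### B. Distributed controllers

**Assumption 4 (Communication).** The generators communicate over a connected undirected graph with weights $\ell_{ij}=\ell_{ji}\ge0$, degrees $\ell_i=\sum_j\ell_{ij}$ and Laplacian $L$. The delays $h_{ij}(t)\in[0,h]$ are measurable and need not be symmetric. The design constants $\rho_i$ satisfy $\rho_i>h\ell_i$.

Without delays, all $\rho_i>0$ and all weights are admissible. Generator $i$ runs

$$
\begin{aligned}
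\tau_i\dot u_i&\in\lambda_i-\omega_i-\partial C_i(u_i),\\
\rho_i\dot\lambda_i&=u_i-\varphi_i(\lambda_i)-\sum_j\ell_{ij}\big(\lambda_i(t)-\lambda_j(t-h_{ij}(t))\big)-\kappa(t)\omega_i,
\end{aligned}\tag{14}
$$

where $\kappa(t)=\kappa_0/(1+t)$ and $\kappa_0\ge0$. For a differentiable cost on an interval, the first line is an ordinary integrator that stops at the limits.

The last term prevents the prices from stalling while every unit sits at a limit or a kink. As in stochastic approximation, its gain is square integrable but not integrable. Corollary 1 shows that it can usually be omitted.

Apart from the delays and the frequency terms, (14) is a scaled subgradient flow of

$$
\Phi(u,\lambda)=\sum_{i\in\mathcal V_g}\big(C_i(u_i)+C_i^*(\lambda_i)-\lambda_iu_i\big)+\tfrac12\lambda^TL\lambda .\tag{15}
$$

By (3), $\Phi\ge0$, with equality exactly when $\lambda=\mu\mathbf 1$ for some $\mu$ and $u=\varphi(\lambda)$. Thus $\Phi$ vanishes on the optimal dispatches for all demands, and the frequency selects among them.

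The closed-loop state is $X=(\eta,\omega_g,x,u,\lambda)$. The quantities $\omega$, $\dot\eta$, $\alpha_g$ and $\xi$ are continuous functions of $X$. Initial data consist of $X(0)$, with $u(0)\in\operatorname{dom}C$, and a price history on $[-h,0]$ that is absolutely continuous with $\dot\lambda\in\mathcal L_2$.

**Remark 1 (Existence of solutions).** We use two facts from [23, Ch. III] about a proper, lower semicontinuous, convex function $\mathcal C$.

1. For $g\in\mathcal L_2^{\rm loc}$ and $X(0)\in\operatorname{dom}\mathcal C$, the inclusion $\dot X+\partial\mathcal C(X)\ni g$ has a unique solution with $\dot X\in\mathcal L_2^{\rm loc}$. Replacing $g$ by $\tilde g$ changes $X(t)$ by at most $\int_0^t|g-\tilde g|$.
2. If $\dot X,\zeta\in\mathcal L_2^{\rm loc}$ and $\zeta\in\partial\mathcal C(X)$ almost everywhere, then $\mathcal C(X)$ is locally absolutely continuous with derivative $\zeta^T\dot X$.

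The closed loop is such an inclusion, with $\mathcal C=\sum_i(C_i(u_i)/\tau_i+C_i^*(\lambda_i)/\rho_i)$ and with $g$ a globally Lipschitz function of the history of $X$. Picard iteration gives a unique solution on $[0,\infty)$. It satisfies $u(t)\in\operatorname{dom}C$ for all $t$.

Let $I_i(t)=\int_{t-h}^t\dot\lambda_i^2$ and $e_i=\sum_j\ell_{ij}(\lambda_j(t)-\lambda_j(t-h_{ij}(t)))$. By (3), the controller (14) is equivalent to

$$
u_i=\varphi_i(\lambda_i-\omega_i-\tau_iv_i),\qquad u_i-\varphi_i(\lambda_i)-(L\lambda)_i=\rho_i\dot\lambda_i+e_i+\kappa\omega_i .\tag{16}
$$

**Lemma 6 (Dissipation of the controllers).** Choose $\chi_i>\ell_i$ with $h(\ell_i+\chi_i)<2\rho_i$, and let
$$\Psi=\sum_i\frac{\chi_i}2\int_{t-h}^t(s-t+h)\dot\lambda_i(s)^2\,ds.$$
Then

$$
\dot\Phi+\dot\Psi\le-\sum_{i\in\mathcal V_g}\big(\omega_iv_i+\tau_iv_i^2+\kappa\omega_i\dot\lambda_i\big)-\varepsilon\sum_{i\in\mathcal V_g}(\dot\lambda_i^2+I_i).\tag{17}
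$$

*Proof.* The chain rule of Remark 1, with $\zeta_i=\lambda_i-\omega_i-\tau_iv_i\in\partial C_i(u_i)$, and (16) give
$$
\dot\Phi=-\sum_i(\omega_i+\tau_iv_i)v_i-\sum_i(\rho_i\dot\lambda_i+e_i+\kappa\omega_i)\dot\lambda_i .
$$
Young's inequality gives $|\dot\lambda_i(t)|\int_{t-h}^t|\dot\lambda_j|\le\frac12(h\dot\lambda_i^2+I_j)$. Since the weights are symmetric,
$$-\sum_ie_i\dot\lambda_i\le\sum_i\tfrac{\ell_i}2(h\dot\lambda_i^2+I_i).$$
Adding $\dot\Psi=\sum_i\frac{\chi_i}2(h\dot\lambda_i^2-I_i)$ proves the claim. ∎

**Lemma 7 (Bounds from $\Phi$).** Let $\Phi(u^n,\lambda^n)$ be bounded and $\mathbf 1^Tu^n\to P\in\mathbb R$. If $P<\sup\mathcal P$, the entries of $\lambda^n$ are bounded above. If $P>\inf\mathcal P$, they are bounded below. If both hold, $(u^n,\lambda^n)$ is bounded.

*Proof.* Let $\mu^n$ be the mean of $\lambda^n$. By connectivity, $|\lambda^n-\mu^n\mathbf 1|\le b$ for some $b$. For fixed $q\in\operatorname{dom}C$, inserting $C_i^*(\lambda_i)\ge\lambda_iq_i-C_i(q_i)$ in (15) yields
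$$
C(u^n)-b|u^n|+\mu^n\mathbf 1^T(q-u^n)\le\Phi(u^n,\lambda^n)+C(q)+b|q| .
$$
By Assumption 1, $C(u)-b|u|$ is bounded below and radially unbounded. Taking $\mathbf 1^Tq>P$ bounds $\mu^n$ above, and taking $\mathbf 1^Tq<P$ bounds it below. If $\mu^n$ is bounded, the same inequality bounds $u^n$. ∎

### C. Stability analysis and optimal distributed control

Let $\overline x_i=-A_i^{-1}B_i(\overline P_{mi}^{opt},0)^T$. The optimal steady states form the compact set
$$
\overline{\mathcal X}=\{(\overline\eta,\mathbf 0,\overline x,\overline P_m^{opt},\mu\mathbf 1):\mu\in\Lambda\}.
$$
In stability statements, the initial distance to this set is $\operatorname{dist}(X(0),\overline{\mathcal X})+\|\dot\lambda\|_{\mathcal L_2(-h,0)}$.

**Theorem 1 (Distributed optimal LFC with convex costs).** Let Assumptions 1–4 hold and let $\kappa_0>0$. Consider the network (1), the turbine-governors (7) and the controllers (8), (14).

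(a) Every solution that is secure for all $t\ge0$ converges to $\overline{\mathcal X}$. In particular,
$$\omega\to\mathbf 0,\qquad\eta\to\overline\eta,\qquad P_m\to\overline P_m^{opt}.$$

(b) For nonlinear flows, $\overline{\mathcal X}$ is locally asymptotically stable. For linear flows, it is globally asymptotically stable.

(c) Suppose all $C_i$ are strongly convex. Suppose also that some $C_j$ is finite and has a Lipschitz derivative on a neighbourhood of $\overline P_{mj}^{opt}$. Then the convergence in (a) and (b) is exponential.

*Proof.* Set
$$W=U+\sum_iZ_i+\Phi+\Psi,\qquad \Delta^2=|\dot X|^2+\sum_iI_i.$$
Note that $|e_i|\le c\Delta$. At secure states, Lemma 5 gives
$$W\ge\Phi+\varepsilon(|\omega|^2+|\alpha_g|^2+|\xi|^2).$$
When (5), (13) and (17) are added, the terms $\omega_iv_i+\tau_iv_i^2$ cancel. Applying Young's inequality to $\kappa\,\omega_g^T\dot\lambda$, we obtain

$$
\dot W\le-\varepsilon\Delta^2+c\kappa^2W.\tag{18}
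$$

Since $\kappa\in\mathcal L_2$, Gronwall's inequality gives

$$
W(t)+\varepsilon\int_0^t\Delta^2\le cW(0)\tag{19}
$$

for as long as the solution is secure. The constants here do not depend on the solution.

*Part (a).* By (19), $\omega$ and $\Phi$ are bounded and $\Delta\in\mathcal L_2$. We proceed in five steps.

*Step 1: synchronization.* The signals $\alpha_g$, $\xi$, $v$ and $\dot\eta$ lie in $\mathcal L_2$, and hence so do $\dot p$ and $\dot P_m$. The differentiated equations then give $\dot\alpha_g,\dot\xi,\ddot\eta\in\mathcal L_2$. Therefore $\alpha_g,\xi,\dot\eta\to0$. Put $\overline D=\sum_iD_i+\sum_{\mathcal V_g}k_i$. Connectivity and (11) give

$$
\omega-\omega_1\mathbf 1\to0,\qquad\mathbf 1^Tu-P_{\rm tot}-\overline D\omega_1\to0.\tag{20}
$$

*Step 2: limit points.* Let $t_n\to\infty$ and $\omega_1(t_n)\to s$, with $P_{\rm tot}+\overline Ds\in\operatorname{int}\mathcal P$. We claim that a subsequence of $(u,\lambda)(t_n)$ converges to a point $(\varphi(\mu\mathbf 1),\mu\mathbf 1)$ with

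$$
S(\mu-s)=S(\mu)=P_{\rm tot}+\overline Ds .\tag{21}
$$

By (20) and Lemma 7, a subsequence converges to some $(\hat u,\hat\lambda)$. Choose $t_n'\in[t_n,t_n+1]$ such that (16) holds at $t_n'$ and $\Delta(t_n')\to0$. Since $\dot X\in\mathcal L_2$, we have $X(t_n')-X(t_n)\to0$. Passing to the limit in (16) gives
$$
\hat u=\varphi(\hat\lambda-s\mathbf 1),\qquad L\hat\lambda=\varphi(\hat\lambda-s\mathbf 1)-\varphi(\hat\lambda).
$$
By monotonicity, the entries of $L\hat\lambda$ are all nonnegative or all nonpositive. They sum to zero, so they vanish and $\hat\lambda=\mu\mathbf 1$. Together with (20), this proves the claim.

In particular, either $s=0$ or $P_{\rm tot}+\overline Ds$ is a plateau value of $S$.

*Step 3: the frequency converges.* Otherwise the bounded continuous function $\omega_1$ takes every value $s$ of some open interval at arbitrarily large times. By (20), the corresponding numbers $P_{\rm tot}+\overline Ds$ lie in the closure of $\mathcal P$. They fill an open interval, so they lie in $\operatorname{int}\mathcal P$. Step 2 then gives uncountably many plateau values, which is impossible. Hence $\omega\to\omega_*\mathbf 1$ for some $\omega_*$.

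*Step 4: the limit is zero.* Suppose $\omega_*<0$; the case $\omega_*>0$ is symmetric. Choose $\sigma>0$ and $t_0\ge2h$ such that $-\omega_i\ge\sigma$ for all $i$ and all $t\ge t_0$. Let
$$g_i=\max\{\varphi_i(\lambda_i)-u_i,\,0\}.$$
By the first equation in (16), $g_i>0$ requires $\tau_iv_i>\sigma$. Since $v\in\mathcal L_2$, this happens only on a set of finite measure. Since $L\lambda$ and $\omega$ are bounded, the second equation gives $g_i\le c(1+\Delta)$. Thus $g_i\in\mathcal L_1(t_0,\infty)$. For $t\ge t_0$, (14) gives
$$
\rho_i\dot\lambda_i\ge\sum_j\ell_{ij}\big(\lambda_j(t-h_{ij})-\lambda_i\big)+\sigma\kappa-g_i .
$$

Choose $\sigma'>0$ with $\sigma'(\rho_i+2h\ell_i)\le\sigma$ for all $i$. Define $\psi=0$ for $t\le t_0$, and
$$
\psi(t)=\int_{t_0}^t\Big(\sigma'\kappa-\sum_ig_i/\rho_i\Big)\qquad\text{for }t\ge t_0.
$$
Then $\psi\to\infty$ and $\rho_i\dot\psi\le\rho_i\sigma'\kappa-g_i$. Because $\kappa(t-h)\le2\kappa(t)$, we also have $\psi(t)-\psi(t-h_{ij})\le2h\sigma'\kappa(t)$. So $\tilde\lambda_i=\lambda_i-\psi$ satisfies
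$$
\rho_i\dot{\tilde\lambda}_i\ge\sum_j\ell_{ij}\big(\tilde\lambda_j(t-h_{ij})-\tilde\lambda_i\big).
$$

Let $m$ be the least value of any $\tilde\lambda_i$ on $[t_0-h,t_0]$. Let $\phi(t)\ge0$ be the largest value of any $m-\tilde\lambda_i$ on $[t_0-h,t]$. Wherever $\tilde\lambda_i<m$, we have $\rho_i\dot{\tilde\lambda}_i\ge-\ell_i\phi$. Hence $\phi(t)\le c\int_{t_0}^t\phi$, and so $\phi\equiv0$.

It follows that $\lambda_i\ge m+\psi\to\infty$. But $\mathbf 1^Tu\to P_{\rm tot}+\overline D\omega_*<\sup\mathcal P$, which contradicts Lemma 7. Thus $\omega_*=0$.

*Step 5: optimality.* Step 2 now applies, with $s=0$, to every sequence $t_n\to\infty$. By Lemma 1, $u\to\overline P_m^{opt}$ and $\operatorname{dist}(\lambda,\Lambda\mathbf 1)\to0$. Since $\xi$, $\alpha_g$ and $\omega$ tend to zero, (9), (10) and (1) give $x\to\overline x$, $P_m\to\overline P_m^{opt}$ and $p\to\overline p$. Lemma 2 gives $\eta\to\overline\eta$.

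*Part (b).* On $\overline{\mathcal X}$ we have $\dot\eta=0$ and $\eta=\overline\eta$. For all small $\varrho>0$, the compact set $\mathcal N=\{X:\operatorname{dist}(X,\overline{\mathcal X})\le\varrho\}$ therefore consists of secure states.

The function $V=W-\Psi$ depends only on $X$, and it is lower semicontinuous and nonnegative on $\mathcal N$. If $V(X)=0$, then $\omega$, $\alpha_g$, $\xi$ and $\Phi$ vanish. By (11), $\mathbf 1^Tu=P_{\rm tot}$, and Lemmas 1 and 2 give $X\in\overline{\mathcal X}$. So $V$ has a positive lower bound on the boundary of $\mathcal N$.

On the other hand, $W(0)\to0$ as the initial distance tends to zero, because each $C_i$ is continuous relative to its domain. By (19), solutions that start close enough never reach the boundary of $\mathcal N$. This proves stability, and (a) gives local attractivity. For linear flows, (a) applies to every solution.

*Part (c).* Strong convexity makes every $\varphi_i$ Lipschitz. The hypothesis on $C_j$ gives $\Lambda=\{\overline\mu\}$ and
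$$|\varphi_j(\mu)-\varphi_j(\mu')|\ge\varepsilon|\mu-\mu'|\qquad\text{for }\mu,\mu'\text{ near }\overline\mu.$$
Let $b_i=\varphi_i(\lambda_i-\omega_1)-\varphi_i(\lambda_i)$. Since $|\omega_i-\omega_1|\le c\Delta$, (16) gives
$$
u_i-\varphi_i(\lambda_i)=b_i+O(\Delta),\qquad(L\lambda)_i=b_i+O(\Delta+\kappa|\omega_1|).
$$
The $b_i$ have a common sign and $\mathbf 1^TL\lambda=0$. Hence each $b_i$ is $O(\Delta+\kappa|\omega_1|)$. For large $t$ we have $|b_j|\ge\varepsilon|\omega_1|$, and $\kappa$ is small. So $\omega$, $L\lambda$ and $u-\varphi(\lambda)$ are all $O(\Delta)$.

The subgradient inequality for $\zeta_i=\lambda_i-\omega_i-\tau_iv_i\in\partial C_i(u_i)$, together with (3), gives
$$
C_i(u_i)+C_i^*(\lambda_i)-\lambda_iu_i\le(\zeta_i-\lambda_i)(u_i-\varphi_i(\lambda_i))=O(\Delta^2).
$$
Also $\lambda^TL\lambda\le c|L\lambda|^2$, and the other terms of $W$ are at most $c(|\omega|^2+\Delta^2)$. Thus $W\le c\Delta^2$ for large $t$, and (18) becomes
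$$\dot W\le-\tfrac\varepsilon2\Delta^2\le-\tfrac{\varepsilon}{2c}W.$$
Hence $W$ and $\int_t^\infty|\dot X|^2$ decay exponentially. Applying the Cauchy–Schwarz inequality on unit intervals shows that $\int_t^\infty|\dot X|$ does too. ∎

**Corollary 1 (Time-invariant controllers).** Let Assumptions 1–4 hold and let $\kappa_0=0$.

(i) If some $C_i$ is finite and differentiable on $\mathbb R$, all of Theorem 1 remains true.

(ii) If each $\partial C_i$ is multivalued at only finitely many points, $\overline{\mathcal X}$ is locally asymptotically stable. Under the hypotheses of (c), the local convergence is exponential.

*Proof.* Only Step 4 used $\kappa_0>0$. In case (i), $\mathcal P=\mathbb R$ and $S$ is strictly increasing, so Step 2 gives $\omega_*=0$.

In case (ii), $S$ has finitely many plateau values, since on a plateau each $\varphi_i$ is constant and equal to a point where $\partial C_i$ is multivalued. Choose $\mathcal N$ so small that, on it, $\mathbf 1^Tu$ lies in $\operatorname{int}\mathcal P$ and equals no plateau value other than possibly $P_{\rm tot}$. For solutions that stay in $\mathcal N$, Step 2 again gives $\omega_*=0$. ∎

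Case (i) includes the costs of [1] and [10]. Case (ii) includes piecewise smooth costs with generation limits.

**Remark 2 (The droop condition of [1]).** The filter in (8) can be omitted whenever $\inf_\nu(D_i+k_i\operatorname{Re}G_i(j\nu))>0$. This is the passivity condition for primary control of [24], and it is necessary for the design condition of [10]. It always holds for the first-order model.

For the second-order model, drop the index and put $\varsigma=T_s/T_m$. Minimizing over $\nu$ gives
$$\min_\nu\operatorname{Re}G(j\nu)=-\frac{\varsigma}{(1+\varsigma)(1+\sqrt\varsigma)^2}\ge-\frac18,$$
so the condition reads

$$
k<D(1+\varsigma^{-1})(1+\sqrt\varsigma)^2.\tag{22}
$$

Assumption 3 of [1] requires $D\varsigma>1$ and $\varsigma k<\varsigma-1+\sqrt{(4\varsigma-1)(D\varsigma-1)}$. Since $2\sqrt{D\varsigma-1}\le D\varsigma$, it implies $k<1+D\sqrt\varsigma<D(1+\sqrt\varsigma)^2$, and hence (22). Every generator admitted in [1] is therefore covered with $T_i=0$.

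**Remark 3 (Sampled communication).** Holding the last received price is a sawtooth delay. Theorem 1 thus covers asynchronous sampling, packet loss and event-triggered transmission with a time-out, provided no price in use is older than $h$.

**Remark 4 (Limits during transients).** The set-points $u_i$ respect the generation limits at all times. The mechanical powers also contain the droop response and the turbine transient, so for them the limits are guaranteed only asymptotically.

## VI. Case study

Both examples are verified by hand and use $T_i=0$, so that $J_i=k_iH_i$. For the second-order model, $\|G_i\|=1$, $\|H_i\|\le T_{si}+T_{mi}$, $\operatorname{Re}G_i\ge-1/8$ and $\operatorname{Re}H_i\le0$. Hence (12) holds if
$$
4\tau_i\big(a(D_i-k_i/8)-M_i\big)>(a+T_{si}+T_{mi})^2 .
$$

Take the three generators of the six-bus example in [1], with the droop gains raised to $k_i=20$, and let $a=25$.

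| | $M_i$ | $D_i$ | $T_{si}$ | $T_{mi}$ | Range of $k_i$ allowed in [1] | Admissible $\tau_i$ for $k_i=20$ |
|---|---|---|---|---|---|---|
| 1 | 4.6 | 3.4 | 4.0 | 5.0 | below 2.19 | 17 |
| 2 | 6.2 | 3.0 | 4.6 | 6.7 | below 1.53 | 53 |
| 3 | 5.1 | 4.2 | 5.0 | 10.0 | below 1.10 | 11 |

These gains remain valid for any network, demand and costs that satisfy Assumptions 1 and 2.

Condition (12) also reaches beyond passive primary control. Let $G=(1+s)^{-2}$, $D=1$, $k=10$, $M=1/4$ and $a=1$. Then $\min_\nu(D+k\operatorname{Re}G)=-1/4$, so the design condition of [10] cannot hold at this droop. Nevertheless,
$$
r(\nu)=\frac34+\frac{10(3-\nu^2)}{(1+\nu^2)^2}\ge\frac18,\qquad|G-H|\le3,
$$
and (12) holds for every $\tau>18$.

## VII. Conclusions and future research

A power network with linear turbine-governors is dissipative with respect to the rate of change of its set-points, with coefficients that do not depend on the lines or the loads. This allows a consensus controller that descends the Fenchel–Young gap. It achieves frequency regulation and economic dispatch for nonsmooth convex costs with generation limits, under delayed communication and from frequency measurements alone.

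Several questions remain. For sinusoidal flows we prove nothing about solutions that leave the secure set (4). The design needs one common constant $a$, which that of [1] does not, and we do not know whether it can be avoided for general costs. Transmission limits, one-way communication and costs that are not strictly convex are not covered.
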